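\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\val}{\mathrm{val}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Avg}{\mathrm{Avg}}
\newcommand{\Wst}{\mathrm{Wst}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}

\title{The optimal advantage over a random ordering\\ for bounded occurrence ordering CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

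\begin{abstract}
Consider an ordering constraint satisfaction problem of arity $k$ in which each variable occurs in at most $B$ constraints, and let $\Opt$, $\Wst$ and $\Avg$ be the largest, smallest and average value of an ordering. Makarychev (2013) showed how to exceed $\Avg$ by an $\Omega_k(B^{-k-2})$ fraction of $\Opt-\Wst$, and asked whether his dependence on $B$ is optimal. We show that the best fraction that can be guaranteed is
\[
\Theta\bigl(1/\sqrt B\,\bigr)\quad\text{for }k=3,
\qquad\qquad
\Theta_k(1/B)\quad\text{for every }k\ge4,
\]
and we attain it in randomized polynomial time. Thus the Berger--Shor bound for acyclic subgraphs extends to Betweenness and to all other ternary problems, but not to arity four. We also reduce the above-average problem of any arity to a linear number of variables, where the previous bound for $k\ge4$ was quadratic. The proofs represent orderings by continuous labels. The ternary case rests on Khintchine's inequality and on a new random ordering, in which pairs have prescribed biases while the middle element of every triple remains exactly uniform.
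\end{abstract}

\section{Introduction}

An instance of an \emph{ordering constraint satisfaction problem} (ordering CSP) consists of a finite set $V$ of variables and a list of constraints. A constraint $C$ has a \emph{scope} $T_C\subseteq V$ and assigns a real \emph{payoff} to each ordering of $T_C$. The \emph{value} $\val(\sigma)$ of an ordering $\sigma$ of $V$ is the sum of the payoffs of the orderings that it induces on the scopes. The instance has \emph{arity} $k$ if all scopes have at most $k$ elements, and \emph{occurrence} $B$ if each variable lies in the scope of at most $B$ constraints. We write $\Opt$, $\Wst$ and $\Avg$ for the maximum, minimum and mean of $\val$, and call $\val(\sigma)-\Avg$ the \emph{advantage} of $\sigma$.

Arity two is the Maximum Acyclic Subgraph problem, the complement of Minimum Feedback Arc Set. The best known ternary example is Betweenness, where a constraint pays $1$ if a specified variable lies between two others.

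Under the Unique Games Conjecture, no ordering CSP can be approximated by a constant better than a random ordering does \cite{GHMRC11}. Bounded occurrence changes this. For arity two, Berger and Shor \cite{BS97} obtain an advantage of $\Omega(1/\sqrt B)$ times the number of arcs of an oriented graph. Alon \cite{Alo02} extended this to weights, and Zhou \cite{Zho26} recently found the best constant. Guruswami and Zhou \cite{GZ12} obtained the advantage $\Omega(1/B)(\Opt-\Avg)$ for arity three, treated monotone constraints of any arity, and asked about the general case. Makarychev \cite{Mak13} proved that local search achieves
\begin{equation}\label{eq:mak}
\E\,\val(\sigma)-\Avg\;\ge\;\Omega_k\bigl(B^{-k-2}\bigr)\,(\Opt-\Wst)\;\ge\;\Omega_k\bigl(B^{-k-2}\bigr)\,(\Opt-\Avg),
\end{equation}
and left open whether the dependence on $B$ is optimal. To our knowledge neither bound has been improved since.

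The picture for CSPs over a fixed finite domain is much better. H{\aa}stad \cite{Has00} obtains the factor $\Omega_k(1/B)$ for every arity, and Barak et al.\ \cite{BMO15} obtain $\Omega_k(1/\sqrt B)$ for parity constraints of odd arity and for triangle-free instances. The extra powers of $B$ in \eqref{eq:mak} come mainly from discretizing the ordering into about $kB$ buckets. To measure what is really possible, put
\begin{equation}\label{eq:rho}
\rho_k(B)\;=\;\inf\ \frac{\Opt-\Avg}{\Opt-\Wst},
\end{equation}
where the infimum is over instances of arity $k$ and occurrence $B$ with $\Opt>\Wst$. Reversing the ordering shows that $\rho_2(B)=\frac12$. We find the order of $\rho_k(B)$ for all other arities, with matching algorithms.

\begin{theorem}\label{thm:main}
There are randomized polynomial-time algorithms with the following guarantees on instances of occurrence $B\ge1$.
\begin{itemize}
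\item[\textup{(i)}] For each fixed arity $k$ there is $c_k>0$ such that
\[
\E\,\val(\sigma)-\Avg\;\ge\;\frac{c_k}{B}\,(\Opt-\Wst).
\]
\item[\textup{(ii)}] For arity three,
\[
\E\,\val(\sigma)-\Avg\;\ge\;\frac{1}{30000\sqrt B}\,(\Opt-\Wst).
\]
\end{itemize}
Conversely, $\rho_3(B)\le3/\sqrt B$, and $\rho_k(B)\le1/B$ for $k\ge4$. Hence $\rho_3(B)=\Theta(1/\sqrt B)$, and $\rho_k(B)=\Theta_k(1/B)$ for $k\ge4$.
\end{theorem}

In particular, Betweenness has a $\bigl(\frac13+\Omega(1/\sqrt B)\bigr)$-approximation. Under the Unique Games Conjecture, part (ii) remains optimal for efficient algorithms when $\Opt-\Wst$ is replaced by the smaller benchmark $\Opt-\Avg$ (Proposition~\ref{prop:hard}). For $k\ge4$, part (i) also improves \eqref{eq:mak} against that benchmark, but we do not claim optimality there.

Our second result concerns the \emph{above-average problem}: given integer payoffs and a parameter $t$, decide whether $\Opt\ge\Avg+t$. For arity three, Gutin, van Iersel, Mnich and Yeo \cite{GIMY12} reduced it to $O(t^2)$ variables, and Kim and Williams \cite{KW12} to $O(t)$. For general arity, Makarychev, Makarychev and Zhou \cite{MMZ15} proved fixed-parameter tractability through a reduction to $O_k(t^2)$ variables.

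\begin{theorem}\label{thm:kernel}
Fix $k$. Given an instance of arity $k$ with integer payoffs and a number $t\ge2$, one can in polynomial time either conclude that $\Opt\ge\Avg+t$, or produce an instance of arity $k$ on $O_k(t)$ variables with the same $\Opt$ and $\Avg$. The above-average problem is therefore solvable in time $2^{O_k(t\log t)}$ times a polynomial.
\end{theorem}

We follow the plan of \cite{Zho26}. There the random order is generated by independent continuous labels, so that a local imbalance becomes a sum of independent terms. A Khintchine-type inequality bounds each imbalance, and a peeling lemma collects all of them in one ordering without interference. For general arity we combine continuous labels with the orthogonal decomposition of \cite{MMZ15}. Since the labels are never rounded to buckets, no power $B^k$ arises.

For arity three the imbalances belong to pairs of variables, and the difficulty is to collect them. Peeling sends a variable to one end of the ordering, which violates every constraint that wants it in the middle. We replace it with the following statement. Let $s_{uv}=1$ if $u$ precedes $v$, and $s_{uv}=-1$ otherwise. Call a random ordering \emph{balanced} if in each triple of variables each of the three is in the middle with probability exactly $\frac13$.

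\begin{theorem}\label{thm:balanced}
Let $Y$ be a real skew-symmetric $V\times V$ matrix whose rows have $\ell_2$-norm at most $1$. One can sample in polynomial time a balanced random ordering of $V$ with
\[
\E\,s_{uv}\;=\;\frac{Y_{uv}}{64\pi^2}\qquad\text{for all }u\ne v.
\]
\end{theorem}

Section~\ref{sec:scheme} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:balanced}, which is proved in Section~\ref{sec:balanced}. Section~\ref{sec:kernel} contains the proofs of Theorem~\ref{thm:kernel} and of the hardness bound. Section~\ref{sec:conclusion} lists what remains open.

\section{The labelling scheme}\label{sec:scheme}

For $x\in[0,1]^V$ with distinct coordinates, let $F(x)$ be the value of the ordering by increasing label $x_v$. Let $E_v$ be the operator that integrates out $x_v$. The Hoeffding (or Efron--Stein) components of $F$ are
\[
F_S\;=\;\prod_{v\in S}(I-E_v)\prod_{v\notin S}E_v\,F\qquad(S\subseteq V).
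\]
They satisfy $F=\sum_SF_S$ and $F_\emptyset=\Avg$. The function $F_S$ depends only on $x_S$, and $E_vF_S=0$ for $v\in S$. It vanishes unless $S$ lies in a scope or is empty. Let $\cS$ be the family of nonempty $S$ with $F_S\ne0$. Each variable belongs to at most $2^{k-1}B$ members of $\cS$.

The orderings of $S$ divide $[0,1]^S$ into $|S|!$ simplices. The content of the next lemma goes back to \cite{MMZ15}; we include its short proof.

\begin{lemma}\label{lem:components}
On each simplex, $F_S$ is a polynomial of degree at most $k$. Let $w(S)$ be the largest, over the simplices, of the sum of the absolute values of its coefficients. There is $\kappa=\kappa(k)\in(0,1]$ such that
\[
\kappa\,w(S)\;\le\;\norm{F_S}_1\;\le\;\norm{F_S}_2\;\le\;\norm{F_S}_\infty\;\le\;w(S).
\]
If the payoffs are integers, then $w(S)\ge1/k!$ for all $S\in\cS$.
\end{lemma}

\begin{proof}
Fix an ordering of a scope $T$, and condition on the labels of a subset $R\subseteq T$. The probability of this ordering is either $0$ or $\prod_i d_i^{\,n_i}/n_i!$. Here the $d_i$ are the lengths of the intervals into which $x_R$ cuts $[0,1]$, and $n_i$ elements of $T\setminus R$ must fall into the $i$th interval. On each simplex this is a polynomial of degree at most $k$ with coefficients in $\frac1{k!}\mathbb Z$. The function $F_S$ is a signed sum of such probabilities multiplied by payoffs. This gives the first and last assertions.

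Both $w$ and $\norm{\cdot}_1$ are norms on the finite-dimensional space of these piecewise polynomials, and this space depends only on $k$ and $|S|\le k$. Hence $\kappa$ exists. The other inequalities are immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Let $W=\sum_{S\in\cS}w(S)$. Since $|F-\Avg|\le W$, we have $\Opt-\Wst\le2W$.

Mark each member of $\cS$ independently with probability $p=\kappa^2/(4^{k+1}B)$. Let $\cM$ consist of the marked sets that meet no other marked set. Independently for each $R\in\cM$, draw $x_R$ from the probability density $1+F_R/w(R)$. Give all other variables independent uniform labels, and sort. Given $\cM$, the labels have joint density
\[
\prod_{R\in\cM}\Bigl(1+\frac{F_R}{w(R)}\Bigr)\;=\;\sum_{\cM'\subseteq\cM}\ \prod_{R\in\cM'}\frac{F_R}{w(R)} .
\]
The term indexed by $\cM'$ depends only on the labels in $\bigcup\cM'$ and has mean zero in each of them. It is therefore orthogonal to $F_S$ unless $S=\bigcup\cM'$. For $S\in\cS$ this leaves three cases:
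\begin{itemize}
\item if $S\in\cM$, then $\E[F_S\mid\cM]=\norm{F_S}_2^2/w(S)\ge\kappa^2w(S)$;
\item if $S$ is a union of two or more members of $\cM$, then $\E[F_S\mid\cM]\ge-w(S)$;
\item otherwise $\E[F_S\mid\cM]=0$.
\end{itemize}
The first case has probability at least $p(1-k2^{k-1}Bp)\ge p/2$. The second requires two marked subsets of $S$, so it has probability at most $4^kp^2\le\kappa^2p/4$. Summing over $S$,
\[
\E\,\val(\sigma)-\Avg\;\ge\;\frac{\kappa^2p}{4}\,W\;\ge\;\frac{\kappa^4}{2\cdot4^{k+2}B}\,(\Opt-\Wst).\qedhere
\]
\end{proof}

For part (ii) we take Theorem~\ref{thm:balanced} as given. We also use Szarek's form of Khintchine's inequality \cite{Sza76}: $\E|\sum_ja_j\eta_j|\ge\norm a_2/\sqrt2$ for independent uniform signs $\eta_j$. By symmetry it remains true if one of the signs is replaced by $1$. Splitting a ternary constraint into arcs and betweenness constraints, as we do below, is an idea from \cite{GIMY12}.

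\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
We first record the effect of an adjacent transposition. Suppose that $u$ immediately precedes $v$, and let $\varepsilon_z=-1$ or $+1$ according as $z$ comes before or after them. Exchanging $u$ and $v$ lowers the value by
\begin{equation}\label{eq:swap}
X_{uv}\;=\;a_{uv}+\sum_{z\ne u,v}a_{uvz}\,\varepsilon_z ,
\end{equation}
with coefficients defined as follows. A constraint $C$ with scope $\{u,v\}$ adds $C(uv)-C(vu)$ to $a_{uv}$. For a constraint with scope $\{u,v,z\}$, put
\[
\delta_+=C(uvz)-C(vuz),\qquad \delta_-=C(zuv)-C(zvu).
\]
It adds $(\delta_++\delta_-)/2$ to $a_{uv}$ and $(\delta_+-\delta_-)/2$ to $a_{uvz}$. Let $W_{uv}=|a_{uv}|+\sum_z|a_{uvz}|$. Any ordering can be turned into any other by adjacent transpositions that exchange each pair at most once, so
\begin{equation}\label{eq:range}
\Opt-\Wst\;\le\;\sum_{\{u,v\}}W_{uv}.
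\end{equation}

Draw independent uniform labels $U_v$, and let $M=\{v:\frac14\le U_v\le\frac34\}$. From now on put $\varepsilon_z=-1,0,+1$ according as $U_z$ lies below, in or above this interval, and define $X_{uv}=-X_{vu}$ by \eqref{eq:swap}. Sort by label, and then rearrange the contiguous block $M$ according to an ordering $\tau$ of $M$. We claim that the resulting value is
\begin{equation}\label{eq:split}
\Phi(\tau)+\frac12\sum_{\{u,v\}\subseteq M}X_{uv}\,s_{uv}(\tau),
\end{equation}
where $\Phi$ is a constant plus a sum of terms, each depending only on which element of some triple is in the middle.

We check this for each constraint. If at most one of its variables is in $M$, its payoff does not depend on $\tau$. If exactly two, $u$ and $v$, are in $M$, its payoff is a constant plus $\frac12s_{uv}$ times its contribution to $X_{uv}$. If three variables $u,v,z$ are in $M$, split the payoff into its even and odd parts under reversal. The even part depends only on the middle element and has $\delta_+=-\delta_-$. The odd functions form a three-dimensional space with basis $s_{uv},s_{uz},s_{vz}$, and an odd function in which $s_{uv}$ has coefficient $\alpha$ has $\delta_+=\delta_-=2\alpha$. Thus $\alpha=(\delta_++\delta_-)/4$ for the whole payoff. As $\varepsilon_z=0$, this is half of its contribution to $X_{uv}$, and \eqref{eq:split} follows.

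Let $b_{uv}$ be the number of constraints containing both $u$ and $v$, so that $\sum_{v\ne u}b_{uv}\le2B$. Choose $\tau$ by applying Theorem~\ref{thm:balanced} on $M$ to the matrix
\[
Y_{uv}\;=\;\sgn(X_{uv})\sqrt{\frac{b_{uv}}{2B}} .
\]
As $\tau$ is balanced, $\Phi(\tau)$ has the same conditional mean as for a uniform ordering of $M$. A uniform $\tau$ would make the whole ordering uniform and the sum in \eqref{eq:split} zero on average, so $\E\,\Phi(\tau)=\Avg$. The event $u,v\in M$ has probability $\frac14$ and is independent of $X_{uv}$. We obtain the identity
\begin{equation}\label{eq:identity}
\E\,\val(\sigma)-\Avg\;=\;\frac1{512\pi^2}\sum_{\{u,v\}}\sqrt{\frac{b_{uv}}{2B}}\ \E|X_{uv}| .
\end{equation}

It remains to bound $\E|X_{uv}|$. Pairs with $b_{uv}=0$ have $W_{uv}=0$, so let $b_{uv}\ge1$. Write $\varepsilon_z=\eta_z\beta_z$ with independent uniform signs $\eta_z$ and Bernoulli($\frac12$) variables $\beta_z$. Apply Jensen's inequality in the $\beta_z$, then Khintchine's inequality, and then the Cauchy--Schwarz inequality to the at most $b_{uv}+1\le2b_{uv}$ nonzero coefficients:
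\[
\E|X_{uv}|\;\ge\;\E\Bigl|a_{uv}+\frac12\sum_za_{uvz}\eta_z\Bigr|
\;\ge\;\frac1{2\sqrt2}\Bigl(a_{uv}^2+\sum_za_{uvz}^2\Bigr)^{1/2}
\;\ge\;\frac{W_{uv}}{4\sqrt{b_{uv}}} .
\]
With \eqref{eq:range} and \eqref{eq:identity} this proves (ii), because $2048\sqrt2\,\pi^2<30000$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
For $k\ge4$ we use Max-Cut on a complete graph, the standard tight example over a Boolean domain \cite{BMO15}, encoded as in \cite{Mak13}. Take $n=B+1$ disjoint pairs $u_i,v_i$. For each $i<j$ add a constraint that pays $1$ if $s_{u_iv_i}\ne s_{u_jv_j}$ and $0$ otherwise. The occurrence is $B$, and
\[
\Wst=0,\qquad \Avg=\frac{n(n-1)}4,\qquad \Opt\le\frac{n^2}4 .
\]
So the ratio in \eqref{eq:rho} is at most $(\Opt-\Avg)/\Avg\le1/B$.

For $k=3$ we may assume $B\ge3$. Let $n\ge2$ be the largest integer with $\frac32n(n-1)\le B$. Take disjoint sets $P,Q$ of size $n$. For each element of either set and each pair from the other set, add the betweenness constraint that asks for the element to lie between the pair. Each variable occurs $\frac32n(n-1)$ times, $\Avg=n^2(n-1)/3$, and placing $P$ before $Q$ shows that $\Wst=0$.

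Represent an ordering by the lattice path from $(0,0)$ to $(n,n)$ whose coordinates $i,j$ count the elements of $P,Q$ seen so far. Put $f(x)=x(n-x)$, $d=i-j$ and $s=i+j$. Then $f(i)-f(j)=d\,(n-s)$ and $\int_0^nf=n^3/6$. Integrating along the path,
\[
\val\;=\;\int f(i)\,\mathrm dj+f(j)\,\mathrm di
\;=\;\frac{n^3}3-\frac12\int(n-s)\,\mathrm d(d^2)
\;=\;\frac{n^3}3-\frac12\int d^2\,\mathrm ds\;\le\;\frac{n^3}3 .
\]
(The last integral is a form of the two-sample Cram\'er--von Mises statistic.) So the ratio in \eqref{eq:rho} is at most $1/(n-1)$. Finally, $B<\frac32n(n+1)\le9(n-1)^2$.
\end{proof}

\begin{remark}[Implementation]
In part (i), the polynomials $F_S$ are assembled with $O_k(1)$ operations per constraint, and each density $1+F_R/w(R)\le2$ is sampled by rejection. Part (ii) needs a singular value decomposition and a Gaussian vector. We describe both in real arithmetic. Exact sampling is not essential, since an error $\epsilon$ in total variation costs at most $\epsilon\,(\Opt-\Wst)$.
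\end{remark}

\section{Balanced random orderings}\label{sec:balanced}

We construct the ordering of Theorem~\ref{thm:balanced} from dependent labels in $[0,1)$ whose densities on triples are known exactly. A \emph{half-turn} is the map $x\mapsto x+\frac12\pmod1$. A family of measurable functions $r_{uv}(x,y)=r_{vu}(y,x)$, for $u\ne v$, is \emph{admissible} if
\begin{itemize}
\item a half-turn of either argument changes the sign of $r_{uv}$, and
\item for each $x\in[0,1)^V$, the matrix $r(x)$ with unit diagonal and off-diagonal entries $r_{uv}(x_u,x_v)$ is positive semidefinite.
\end{itemize}
For such a family put
\begin{equation}\label{eq:KN}
K_{uv}\;=\;\frac2\pi\arcsin r_{uv},\qquad
N_{uv}\;=\;\int_0^1\!\int_0^t\!\int_0^tK_{uv}(x,y)\,dx\,dy\,dt .
\end{equation}
By the first condition, $K_{uv}$ has mean zero in each argument. We call $K_{uv}$ \emph{symmetric} if $K_{uv}(y,x)=K_{uv}(x,y)$, and \emph{odd} if $K_{uv}(1-x,1-y)=-K_{uv}(x,y)$.

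\begin{lemma}\label{lem:sampler}
Let $(r_{uv})$ be admissible, with each $K_{uv}$ symmetric or odd. Draw independent uniform labels $U_v$, and then a centred Gaussian vector $g$ with covariance $r(U)$. Apply a half-turn to the labels with $g_v<0$, and sort. Then, for distinct $u,v,z$,
\begin{align}
\E\,s_{uv}&\;=\;\int_0^1\!\int_0^1\sgn(y-x)\,K_{uv}(x,y)\,dx\,dy,\label{eq:pair}\\
\Prob(v\text{ lies between }u\text{ and }z)&\;=\;\tfrac13+N_{uv}+N_{vz}-2N_{uz}.\label{eq:triple}
\end{align}
Moreover, $\E\,s_{uv}=0$ if $K_{uv}$ is symmetric, and $N_{uv}=0$ if $K_{uv}$ is odd.
\end{lemma}

\begin{proof}
Let $T$ be a set of two or three variables. A given vector $x_T$ of final labels can arise from $2^{|T|}$ vectors $U_T$. A half-turn of one label changes the covariance in the same way as a change of sign of the corresponding Gaussian coordinate. So each of these vectors leads to $x_T$ with the same probability, namely the probability that a centred Gaussian vector $g'$ with covariance $r(x_T)$ is positive in all coordinates. The final labels on $T$ thus have density
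\[
\E\prod_{v\in T}(1+\sgn g'_v)\;=\;1+\sum_{\{u,v\}\subseteq T}K_{uv}(x_u,x_v).
\]
Here the products of an odd number of signs have mean zero, and we used Sheppard's formula $\E[\sgn g'_u\sgn g'_v]=\frac2\pi\arcsin r_{uv}$. This gives \eqref{eq:pair}, whose right side vanishes for symmetric $K_{uv}$.

Now consider what the term $K_{uz}$ of the density contributes to the three events ``$u$ is in the middle'', ``$v$ is in the middle'' and ``$z$ is in the middle''. The three contributions sum to zero. As $K_{uz}$ has mean zero in each argument, the second is
\[
\int_0^1\Bigl(\int_0^t\!\int_t^1K_{uz}+\int_t^1\!\int_0^tK_{uz}\Bigr)dt\;=\;-2N_{uz}.
\]
If $K_{uz}$ is symmetric, the other two are equal, so each is $N_{uz}$. If $K_{uz}$ is odd, all three vanish, since the events are invariant under reflecting all labels; in particular $N_{uz}=0$. Adding over the three pairs proves \eqref{eq:triple}.
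\end{proof}

Formula \eqref{eq:triple} shows that the matrix $N$ carries all the damage to the triples. We next produce the required biases across a bipartition while keeping $N$ small in operator norm. The idea is to let each singular direction of $Y$ oscillate at a frequency comparable to its singular value. A frequency $\omega$ costs a factor $\omega^{-1}$ in \eqref{eq:pair}, but it saves a factor $\omega^{-2}$ in $N$. Trigonometric expansions were applied to acyclic subgraphs in \cite{CMM07}, and the use of $\sin$ and $\sinh$ to undo the arcsine is Krivine's \cite{Kri79}.

We write $\preceq$ for the semidefinite order and $\circ$ for the entrywise product. By Schur's theorem, entrywise products of positive semidefinite matrices are positive semidefinite.

\begin{lemma}\label{lem:bias}
Let $Y$ be as in Theorem~\ref{thm:balanced}, and let $V=P\cup Q$ be a partition. There is an admissible family, with each $K_{uv}$ symmetric or odd, such that:
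\begin{itemize}
\item[\textup{(i)}] $\E\,s_{uv}=Y_{uv}/(16\pi^2)$ if $u,v$ lie in different parts, and $\E\,s_{uv}=0$ otherwise;
\item[\textup{(ii)}] the numbers $N_{uv}$ are the off-diagonal entries of a matrix $N$ with $0\preceq N\preceq I/64$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sum_i\mu_ip_iq_i^{\mathsf T}$ be a singular value decomposition of the $P\times Q$ block of $Y$, with $\mu_i>0$ and orthonormal systems $(p_i)$ in $\R^P$ and $(q_i)$ in $\R^Q$. Let $\omega_i$ be the least element of $\{1,3,9,\dots\}$ with $\omega_i\ge\mu_i$. Then $\mu_i\omega_i\le3\mu_i^2+1$. So for $u\in P$,
\begin{equation}\label{eq:diag}
\sum_i\mu_i\omega_i\,p_i(u)^2\;\le\;3\sum_{v\in Q}Y_{uv}^2+1\;\le\;4 .
\end{equation}
The same bound holds on $Q$, as the columns of $Y$ also have norm at most $1$. For $u\in P$ and $v\in Q$ define
\[
\xi_u(x)=\tfrac14\Bigl(\sqrt{\mu_i\omega_i}\;p_i(u)\sin(2\pi\omega_ix)\Bigr)_i,\qquad
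\xi_v(x)=-\tfrac14\Bigl(\sqrt{\mu_i\omega_i}\;q_i(v)\cos(2\pi\omega_ix)\Bigr)_i .
\]
These vectors have squared norm at most $\frac14$. They change sign under a half-turn, because the $\omega_i$ are odd. Set
\[
r_{uv}(x,y)=\begin{cases}
\sin\langle\xi_u(x),\xi_v(y)\rangle&\text{if $u,v$ lie in different parts,}\\
\sinh\langle\xi_u(x),\xi_v(y)\rangle&\text{if they lie in the same part.}
\end{cases}
\]
Off the diagonal, $r(x)$ agrees with the Gram matrix of the vectors
\[
\bigoplus_{\ell\ge0}\frac{(\pm1)^\ell}{\sqrt{(2\ell+1)!}}\;\xi_v(x_v)^{\otimes(2\ell+1)},
\]
where the sign is $+$ on $P$ and $-$ on $Q$. The diagonal entries of this Gram matrix are at most $\sinh\frac14<1$. Raising them to $1$ preserves positive semidefiniteness, so the family is admissible.

For $u\in P$ and $v\in Q$ the arcsine cancels the sine, and
\[
K_{uv}(x,y)\;=\;-\frac1{8\pi}\sum_i\mu_i\omega_i\,p_i(u)q_i(v)\sin(2\pi\omega_ix)\cos(2\pi\omega_iy).
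\]
This function is odd. For a positive integer $\omega$,
\[
\int_0^1\!\int_0^1\sgn(y-x)\sin(2\pi\omega x)\cos(2\pi\omega y)\,dx\,dy
=\int_0^1\frac{1-\cos(2\pi\omega y)}{\pi\omega}\,\cos(2\pi\omega y)\,dy=-\frac1{2\pi\omega}.
\]
So \eqref{eq:pair} gives $\E\,s_{uv}=\sum_i\mu_ip_i(u)q_i(v)/(16\pi^2)=Y_{uv}/(16\pi^2)$. For $u,v$ in the same part, $K_{uv}$ is symmetric. This proves (i).

We turn to (ii). The entries $N_{uv}$ between the two parts vanish, so the parts can be treated separately. We treat $P$; for $Q$, replace $p_i$ by $q_i$ and sines by cosines. Write
\[
\varphi(a)=\frac2\pi\arcsin(\sinh a)=\sum_{\ell\text{ odd}}\varphi_\ell\,a^\ell .
\]
The coefficients $\varphi_\ell$ are nonnegative, and the series converges when $|\sinh a|<1$ and $a$ is real. Put $f_i(x)=\sin(2\pi\omega_ix)$ and $G_i=\frac1{16}\mu_i\omega_i\,p_ip_i^{\mathsf T}\succeq0$. Then
\[
K_{uv}(x,y)=\varphi\Bigl(\sum_iG_i(u,v)f_i(x)f_i(y)\Bigr)\qquad(u,v\in P).
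\]
Use this formula and \eqref{eq:KN} to define the diagonal entries of $N$ as well. The block of $N$ on $P$ is then
\[
N_P=\sum_{\ell\text{ odd}}\varphi_\ell\sum_{i_1,\dots,i_\ell}\theta_{i_1\dots i_\ell}\;G_{i_1}\circ\dots\circ G_{i_\ell},
\qquad
\theta_{i_1\dots i_\ell}=\int_0^1\Bigl(\int_0^tf_{i_1}\cdots f_{i_\ell}\Bigr)^2dt .
\]
Every term is positive semidefinite, so $N_P\succeq0$.

Let $\omega$ be the least of $\omega_{i_1},\dots,\omega_{i_\ell}$. These are powers of $3$, so the product $f_{i_1}\cdots f_{i_\ell}$ has period $1/\omega$. As $\ell$ is odd, the product changes sign under a half-turn, and hence has mean zero on each period. It is bounded by $1$, so its integral over $[0,t]$ is at most $1/(2\omega)$ in absolute value. Therefore
\[
\theta_{i_1\dots i_\ell}\;\le\;\tfrac14\bigl(\omega_{i_1}^{-2}+\dots+\omega_{i_\ell}^{-2}\bigr).
\]
Let $G=\sum_iG_i$ and $\Gamma=\sum_i\omega_i^{-2}G_i$. The diagonal entries of $G$ are at most $\frac14$ by \eqref{eq:diag}. Also $\Gamma\preceq I/16$, since $\mu_i\le\omega_i$ and the $p_i$ are orthonormal. With $G^{\circ0}$ denoting the all-ones matrix, Schur's theorem gives
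\[
N_P\;\preceq\;\frac14\sum_\ell\ell\varphi_\ell\;\Gamma\circ G^{\circ(\ell-1)}
\;\preceq\;\frac1{64}\sum_\ell\ell\varphi_\ell\;I\circ G^{\circ(\ell-1)}
\;\preceq\;\frac{\varphi'(1/4)}{64}\,I .
\]
Finally, $\varphi'(\frac14)=\frac2\pi\cosh\frac14\,\bigl(1-\sinh^2\frac14\bigr)^{-1/2}<1$.
\end{proof}

An error of small operator norm can be cancelled exactly by a second ordering, which leaves the pairs unbiased.

\begin{lemma}\label{lem:repair}
Let $0\preceq N\preceq I/64$. There is an admissible family $(r'_{uv})$ whose functions $K'_{uv}$ are all symmetric and satisfy $N'_{uv}=-N_{uv}$ for $u\ne v$.
\end{lemma}

\begin{proof}
Let $h=1$ on $[0,\frac12)$ and $h=-1$ on $[\frac12,1)$, and put
\[
r'_{uv}(x,y)=-\sin(6\pi N_{uv})\,h(x)h(y).
\]
Schur's theorem gives $0\preceq N^{\circ\ell}\preceq64^{-\ell}I$ for $\ell\ge1$. So the matrix $A$ with entries $\sin(6\pi N_{uv})$ has operator norm at most $\sinh(6\pi/64)<1$, and its diagonal is nonnegative. Thus $I-A$ is positive semidefinite with diagonal entries at most $1$. Raising them to $1$ and conjugating by the diagonal matrix of signs $h(x_v)$ yields $r'(x)$. Hence the family is admissible.

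Since $|6\pi N_{uv}|<\pi/2$, we have $K'_{uv}(x,y)=-12N_{uv}h(x)h(y)$. The lemma follows from $\int_0^1\bigl(\int_0^th\bigr)^2dt=\frac1{12}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Place each variable in $P$ or $Q$ independently with probability $\frac12$. Take the family of Lemma~\ref{lem:bias} and, for its matrix $N$, the family of Lemma~\ref{lem:repair}. Choose one of the two by a fair coin and apply Lemma~\ref{lem:sampler}. The deviations from $\frac13$ in \eqref{eq:triple} cancel, so the ordering is balanced. A pair $u,v$ is biased only if it is separated by the partition and the first family is chosen. This has probability $\frac14$, so $\E\,s_{uv}=Y_{uv}/(64\pi^2)$.
\end{proof}

\section{The linear kernel and the hardness bound}\label{sec:kernel}

We return to the notation of Section~\ref{sec:scheme}, with no bound on the occurrence. The next proof peels off blocks of variables in place of single vertices. The blocks are found by the greedy layering that Kim and Williams \cite{KW12} used for linear equations.

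\begin{lemma}\label{lem:peel}
Suppose that the payoffs are integers, and let $V'=\bigcup\cS$. Then
\[
\Opt-\Avg\;\ge\;\frac{\kappa}{k^2\,2^{k+1}\,k!}\;|V'| .
\]
\end{lemma}

\begin{proof}
Put $V_k=V'$. For $j=k,\dots,1$, choose a maximal family $\cM_j$ of pairwise disjoint sets of size $j$ of the form $S\cap V_j$ with $S\in\cS$, and let $V_{j-1}=V_j\setminus\bigcup\cM_j$. By maximality and induction, $|S\cap V_j|\le j$ for all $S\in\cS$ and all $j$. In particular $V_0=\emptyset$, so $\sum_jj|\cM_j|=|V'|$. Fix $j$ with $|\cM_j|\ge|V'|/k^2$, and write $\cM_j=\{R_1,\dots,R_m\}$ with $R_i=S_i\cap V_j$.

Give the variables outside $V_j$ independent uniform labels $y$, and let $H$ be the resulting function of the labels on $V_j$. Its components are
\[
H_R=\sum_{S:\ S\cap V_j=R}F_S(y,\cdot),
\]
and they vanish for $|R|>j$. Regard $H_{R_i}$ as a function of $y$ as well. Applying $I-E_v$ for $v\in S_i\setminus V_j$ and $E_v$ for $v\notin S_i\cup V_j$ turns it into $F_{S_i}$. On $L^1$, each $I-E_v$ has norm at most $2$ and each $E_v$ has norm $1$. By Lemma~\ref{lem:components},
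\begin{equation}\label{eq:block}
\E_y\norm{H_{R_i}}_1\;\ge\;2^{j-k}\norm{F_{S_i}}_1\;\ge\;2^{j-k}\kappa/k! .
\end{equation}

Now fix the labels of $R_1,\dots,R_m$ in turn, keeping all labels distinct. At step $i$, the conditional mean of $H$ changes by a function $h_i(x_{R_i})$ of mean zero. It is the sum of the $H_R$ over the sets $R\subseteq R_1\cup\dots\cup R_i$ that meet $R_i$. No nonzero component has $R\supsetneq R_i$. So, whatever labels were chosen earlier,
\[
\prod_{v\in R_i}(I-E_v)\,h_i=H_{R_i},\qquad\text{and hence}\qquad \norm{h_i}_1\ge2^{-j}\norm{H_{R_i}}_1 .
\]
The positive part of $h_i$ has mean $\frac12\norm{h_i}_1$. We can therefore choose $x_{R_i}$ with $h_i(x_{R_i})\ge2^{-j-1}\norm{H_{R_i}}_1$. The final conditional mean is at most $\Opt$, so
\[
\Opt\;\ge\;H_\emptyset+2^{-j-1}\sum_i\norm{H_{R_i}}_1 .
\]
Average over $y$, using $\E_yH_\emptyset=\Avg$ and \eqref{eq:block}.
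\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Compute the polynomials $F_S$, and from them $V'$. If the bound of Lemma~\ref{lem:peel} is at least $t$, then $\Opt\ge\Avg+t$. Otherwise $|V'|=O_k(t)$. As $F$ depends only on the labels in $V'$, the value of an ordering depends only on its restriction to $V'$. Put the other variables first, in a fixed order, and restrict each constraint accordingly. This gives an instance on $V'$ with the same $\Opt$ and $\Avg$, which can be solved by trying all $|V'|!$ orderings.
\end{proof}

We finish with the computational optimality of Theorem~\ref{thm:main}(ii). The reduction is Trevisan's \cite{Tre01}. His union bound over assignments would be too costly for orderings, so we use a Vapnik--Chervonenkis bound in its place.

\begin{proposition}\label{prop:hard}
Assume the Unique Games Conjecture and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. There is an absolute constant $L$ such that, for every $B$, no randomized polynomial-time algorithm has expected advantage at least $L(\Opt-\Avg)/\sqrt B$ on all instances of arity two and occurrence $B$.
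\end{proposition}

\begin{proof}
The claim is trivial for $B<L^2$, so let $B$ be large. Consider loopless digraphs on $n$ vertices with nonnegative arc weights of total $1$. By \cite{GHMRC11}, under the conjecture it is NP-hard to distinguish those in which some ordering has forward weight at least $1-1/B$ from those in which every ordering has forward weight at most $\frac12+1/B$.

Replace each vertex of weighted degree $d(v)$ by $\lceil nd(v)\rceil$ copies, which makes at most $3n$ copies in all. Sample $m=\lfloor nB/2\rfloor$ unit arcs independently, each by choosing an arc according to its weight and then uniform copies of its ends. Every copy has expected degree at most $B/2$. Delete the arcs at copies of degree above $B$. By Chebyshev's inequality, at most $4m/B$ arcs are deleted in expectation.

In the first case, ordering the copies as their originals shows that $\Opt-\Avg\ge m/4$ with probability at least $0.9$.

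In the second case, for each ordering of the copies, a sampled arc is forward with probability at most $\frac12+1/B$. To see this, select one random copy of each vertex. The sets of forward arcs form a class of VC dimension less than $3n$. Indeed, any $3n$ arcs contain a cycle of the underlying multigraph, and no ordering increases all the way around a cycle. For a class of VC dimension $d$, the largest deviation of the empirical frequencies of $m$ samples from the true probabilities has expectation $O(\sqrt{d/m})$ \cite[Theorem~8.3.23]{Ver18}. So with probability at least $0.9$ we have $\Opt-\Avg\le L_0m/\sqrt B$, for an absolute constant $L_0$.

Take $L\ge8L_0$. In the first case the supposed algorithm has expected advantage at least $2L_0m/\sqrt B$. The advantage is at most $m$, so it exceeds $L_0m/\sqrt B$ with probability at least $L_0/\sqrt B$. Repeating the algorithm distinguishes the two cases.
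\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} gives the order of $\rho_k(B)$ for every arity. Our two extremal examples also explain the change between $k=3$ and $k=4$. In both, the value is a constant minus a sum of squares, and an ordering can gain only by removing the random fluctuation of that sum. Among $n$ variables this fluctuation is a $\Theta(1/n)$ fraction of the range. Four-variable constraints express such a sum with occurrence of order $n$. By part (ii), three-variable constraints cannot give so small a ratio with occurrence $o(n^2)$.

Two questions are not answered here. First, for $k\ge4$ we have not determined the best guarantee of an efficient algorithm relative to $\Opt-\Avg$. Theorem~\ref{thm:main}(i) gives $\Omega_k(1/B)$, but the complete-graph example is easy to solve and does not exclude more. Second, our constants are far from sharp. In the spirit of \cite{Zho26}, one may ask for the exact value of $\inf_B\sqrt B\,\rho_3(B)$, and for the largest constant that can replace $1/(64\pi^2)$ in Theorem~\ref{thm:balanced}.

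\end{document}
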